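\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{CHIRAL RANDOM MATRICES CLOSE TO HERMITIAN OR UNITARY:\\ resonance statistics at the hard edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all correlation functions of the resonances of an open chaotic system with chiral symmetry and broken time-reversal invariance. The system is modelled by $H-i\Gamma$, where $H$ is taken from the chiral Gaussian unitary ensemble and $\Gamma\ge0$ is a fixed matrix of finite rank, or by the corresponding subunitary matrices. The topological index, the numbers of channels on the two sublattices and all the couplings are arbitrary.

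We prove that near zero energy both models converge to one Pfaffian point process, whose kernel is an explicit double contour integral. The process has two components: resonances in the complex plane and resonances pinned to zero energy. Far from the origin it reduces to the determinantal process of Fyodorov, Khoruzhenko and Sommers. Near the origin it distinguishes a coupling $\gamma$ from $1/\gamma$, and the number of pinned resonances changes parity when a channel passes through perfect coupling.
\end{abstract}

\section{Introduction}

The resonances of a chaotic system attached to $M$ channels are modelled by the eigenvalues ${\cal E}_k$ of $H-i\Gamma$. Here $H$ is a large random Hermitian matrix, and $\Gamma\ge 0$ has $M$ non-zero eigenvalues $\gamma_c$. For $H$ from the $N\times N$ Gaussian unitary ensemble, Fyodorov and Khoruzhenko \cite{FK} found that the points $x_k=iN{\cal E}_k$ at the band centre are determinantal, with kernel
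\begin{equation}\label{K0}
K_0(x,y)=\frac{w(2\re y)}{\pi}\int_{-1}^1du\,e^{-u(x+\bar y)}\prod_{c=1}^M(g_c+u),\qquad g_c=\frac{\gamma_c+\gamma_c^{-1}}2 .
\end{equation}
The function $w$ on $[0,\infty)$ has Laplace transform $\prod_c(g_c+u)^{-1}$. Fyodorov and Sommers obtained the same kernel for finite-rank contractions of unitary matrices \cite{FS00}. The two results are presented in detail in \cite{FS}, and later developments are surveyed in \cite{FSav}. Among the open directions named in \cite{FS} are other symmetry classes and, in particular, chiral symmetry.

We consider the chiral versions of both models. In the {\it Gaussian model}
\begin{equation}\label{gauss}
H=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad \Gamma=\begin{pmatrix}\Gamma_+&0\\0&\Gamma_-\end{pmatrix},\qquad x_k=2in{\cal E}_k .
\end{equation}
The $(n+\nu)\times n$ matrix $X$ has independent centred complex Gaussian entries of variance $1/n$, and $\nu\in\mathbb Z$ is the topological index. The two blocks are called sublattices. The channels form two sets $C_\pm$ of sizes $M_\pm$, with $M=M_++M_-\ge1$. The couplings $\gamma_c$, $c\in C_\pm$, are the non-zero eigenvalues of $\Gamma_\pm\ge0$.

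In the {\it circular model} $N=2n$ and $\Lambda=\diag(1_{n+\nu},-1_{n-\nu})$. We take $Q=V\diag(1_n,-1_n)V^\dagger$, with $V$ Haar distributed in $U(N)$. The matrix $U=Q\Lambda$ belongs to the chiral circular ensemble, and its contraction is
\begin{equation}\label{circ}
A=U\,\frac{1-\Gamma}{1+\Gamma}=QD,\qquad D=\Lambda\,\frac{1-\Gamma}{1+\Gamma},
\end{equation}
where $\Gamma$ commutes with $\Lambda$. We write the eigenvalues of $A$ as $z_k=e^{-x_k/n}$. For $\gamma_c\le1$ one has $A=U\sqrt{1-T}$, with transmission coefficients $T_c=2/(g_c+1)$.

In both models $\re x_k\ge0$ measures the width and $\im x_k$ the energy. The spectrum is symmetric under complex conjugation. A real $x_k$ is a resonance pinned to zero energy.

Earlier work on these models concerns one channel. Alpan and Kozhan \cite{AK} computed the joint eigenvalue density of (\ref{gauss}) for $M=1$, for every Dyson index. Rank-one perturbations of ensembles on the circle with reflection symmetry were treated by Killip and Kozhan \cite{KK}. Li and Valk\'o \cite{LV} described their edge limits as zeros of random entire functions. Pinned resonances are also familiar from superconductors \cite{PN,Mi}, where for ideal leads they are the real eigenvalues of truncated orthogonal matrices \cite{KSZ}. The closest Pfaffian result is for the Wilson Dirac operator \cite{KVZ,Kie}, in which $\Gamma_\pm$ are Gaussian matrices of full rank. We know of no earlier formula for the correlation functions of (\ref{gauss}) or (\ref{circ}), even for the mean density.

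Our goal is to obtain all of them, for every $\nu$, $M_\pm$ and $\gamma_c$. In section 2 we state the result and show that the two models have a common limit, which is insensitive to small changes of the couplings. In section 3 we use this freedom to give the couplings a special narrow distribution, for which the circular model is exactly Pfaffian, and we compute the limiting kernel. Section 4 recovers (\ref{K0}) and discusses the pinned resonances. Two identities are proved in the appendices.

Several tools are borrowed. Schur function averages were used for real Ginibre matrices in \cite{SK,FR}, and Mellin transforms in the couplings appear in \cite{FS,KKos}. Scaling limits of resolvents as random analytic functions are studied in \cite{AW}. The passage from a Pfaffian average to correlation functions follows \cite{SW,BS}.

\section{Non-Hermitian Deformations of Chiral Random Matrices}

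\subsection{Correlation functions at the hard edge}

Let $n\to\infty$ with $\nu$ and the couplings fixed. We will show that the points $x_k$ of both models converge in distribution to one process $\cal Z$, and that all correlation functions converge as measures. The process obeys two rules.
\begin{itemize}
\item[(i)] A channel with $\gamma_c>1$ can be replaced by a channel with coupling $1/\gamma_c$ on the other sublattice. The index $\nu$ is then lowered by one if $c\in C_+$, and raised by one if $c\in C_-$.
\item[(ii)] Exchanging $C_+$ and $C_-$ is equivalent to $\nu\to-\nu$.
\end{itemize}
It is therefore enough to describe $\cal Z$ for $\nu\ge0$ and $\gamma_c\le1$. Suppose first that all $\gamma_c<1$. Put
\begin{equation}
a(u)=\prod_{c\in C_+}\frac1{g_c+u},\qquad b(u)=\prod_{c\in C_-}\frac1{g_c+u}.
\end{equation}
Let $w_a$, $w_b$ and $w$ be the measures on $[0,\infty)$ with Laplace transforms $a$, $b$ and $ab$. They are convolutions of the exponentials $e^{-g_cs}$. An empty product gives $\delta_0$, whose density at $s>0$ is zero. For $x,y>0$ define
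\begin{gather}
\epsilon(x,y)=\sgn(y-x)\int_{[0,\min(x,y)]}\big[w_a(ds)\,w_b(x+y-s)+w_b(ds)\,w_a(x+y-s)\big],\label{eps}\\
\psi_x(u)=\int_0^\infty\epsilon(x,y)e^{-uy}dy,\qquad \alpha_x(u)=\int_0^\infty w_a(x+y)e^{-uy}dy .
\end{gather}
The function $\alpha_x$ is rational in $u$. We set $\epsilon(x,y)=0$ if $x$ or $y$ is not real, and we write $e_x(u)=e^{-xu}$.

Now let $u=(\zeta+\zeta^{-1})/2$ and
\begin{equation}\label{omega}
\omega(\zeta)=\zeta^{-\nu}\prod_{c\in C_+}\frac{1+\gamma_c\zeta}{\sqrt{2\gamma_c}}\prod_{c\in C_-}\frac{1+\gamma_c/\zeta}{\sqrt{2\gamma_c}},\qquad \omega(\zeta)\omega(1/\zeta)=\frac1{a(u)b(u)} .
\end{equation}
We need two kinds of linear functionals of a function $F(\zeta)$:
\begin{equation}\label{funct}
[f](F)=\oint_{|\zeta|=1}\frac{d\zeta}{2\pi i\zeta}\,\omega(\zeta)f(u)F(\zeta),\qquad
r_x(F)=\Res_{\zeta=0}\frac{\omega(\zeta)b(u)\alpha_x(u)F(\zeta)}{\zeta}.
\end{equation}
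For $\nu=0$ the second one vanishes on functions regular at the origin. Two functionals are paired by
\begin{equation}\label{pair}
(m,m')=\tfrac12\,(m\otimes m')(\Theta),\qquad \Theta(\zeta,\eta)=\frac{\zeta-\eta}{1-\zeta\eta},
\end{equation}
with a principal value at $\zeta\eta=1$. Finally let
\begin{equation}
m_x=[e_x],\qquad m'_x=\begin{cases}[\psi_x]+r_x,& x>0,\\ 2i\,w(2\re x)\,[e_{\bar x}],&\im x>0.\end{cases}
\end{equation}

\medskip\noindent{\bf Main result.} {\it The process $\cal Z$ has exactly $\max(\nu-M_+,0)$ points at the origin. The others are positive or come in conjugate pairs with $\re x>0$. With respect to length on $(0,\infty)$ and area on $\{\re x>0,\ \im x>0\}$, their correlation functions are}
\begin{equation}\label{main}
R_k(x_1,\dots,x_k)=\Pf\left[\begin{pmatrix}(m_{x_i},m_{x_j})&(m_{x_i},m'_{x_j})\\[2pt](m'_{x_i},m_{x_j})&(m'_{x_i},m'_{x_j})-\epsilon(x_i,x_j)\end{pmatrix}\right]_{i,j=1}^k .
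\end{equation}
{\it If some $\gamma_c=1$, the same holds with the limit of the kernel as $\gamma_c\uparrow1$, which exists.}
\medskip

A real form of the pairing will be useful. Write $\zeta=e^{i\theta}$ and $\omega=\omega_R+i\omega_I$, and use primes for $\eta=e^{i\theta'}$. Then $\Theta=[1-\cos(\theta-\theta')]/(u-u')$. Antisymmetrizing and folding the integrals gives, for $\Omega(f,h):=([f],[h])$,
\begin{multline}\label{Omega}
\Omega(f,h)=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^\pi d\theta\,d\theta'\,\big[\omega_R\omega_R'(1-uu')+\omega_I\omega_I'\sin\theta\sin\theta'\big]\\
\times\frac{f(u)h(u')-f(u')h(u)}{u-u'} .
\end{multline}
This is a bounded antisymmetric form on $C^1[-1,1]$.

\subsection{Equivalence of the Gaussian and circular models}\label{soft}

Here the couplings may depend on $n$ and tend to any positive limits. We take $\nu\ge0$, as the other case differs only by the names of the sublattices.

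Write the eigenvalues of $2nH$ as $\pm\sigma_k$ and those of $U$ as $e^{\mp i\sigma_k/n}$, with $0<\sigma_1<\sigma_2<\dots$. By the singular value decomposition and the CS decomposition, respectively, the eigenvectors have the form $(v_k,\pm v_k')/\sqrt2$. In addition the first sublattice carries $\nu$ modes with $\sigma=0$ and, in the circular model, $\nu$ modes with $U=-1$. By invariance, the vectors on the two sublattices can be taken to form independent Haar frames, independent of the $\sigma_k$. Three properties of the closed systems are needed.

First, finitely many channel components of $\sqrt n\,v_k$ and $\sqrt n\,v_k'$ converge jointly to independent standard complex Gaussians.

Second, in both models the $\sigma_k^2$ converge to the Bessel process of index $\nu$. Indeed, $X^\dagger X$ is a Laguerre matrix. The numbers $\sin^2(\sigma_k/2n)$ are the eigenvalues of the lower diagonal block of $(1+Q)/2$, and they form the Jacobi unitary ensemble with weight $y^\nu(1-y)^\nu$. The convergence of both determinantal kernels to the Bessel kernel is classical \cite[Ch.~7]{For}.

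Third, $\tau_m=\sum_{k>m}\sigma_k^{-2}$ tends to zero in probability as $m\to\infty$, uniformly in large $n$. To see this in the Gaussian model, delete $m$ columns of $X$ and call the result $X'$. Interlacing and the mean of an inverse Wishart matrix give
\[
\E\,\tau_m\le\frac{\E\operatorname{Tr}(X'^\dagger X')^{-1}}{4n^2}=\frac{n-m}{4n(\nu+m)}\le\frac1{4m}.
\]
In the circular model, write $(1+Q)/2=Y(Y^\dagger Y)^{-1}Y^\dagger$ with $Y$ a standard Gaussian $2n\times n$ matrix. Then $\sigma_k\ge2n\,s_k/\|Y\|$, where $s_k$ is the $k$th smallest singular value of the lower block of $Y$. Since $\|Y\|=O(\sqrt n)$ in probability, the Gaussian bound applies again.

Now restrict $\Gamma$ to the channel space. Up to a constant, the characteristic polynomial of the open system is that of the closed one multiplied by $\det(1-\Gamma{\cal G}_n(x))$. Here ${\cal G}_n$ is the channel block of $(x/2n-iH)^{-1}$, or of $(U+z)(U-z)^{-1}$. Thus
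\begin{equation}\label{G}
{\cal G}_n(x)=\sum_{\rm modes}f_n(x-i\sigma)\,\phi\phi^\dagger,\qquad f_n(x)=\frac1x\quad\text{or}\quad\frac1{2n}\coth\frac x{2n},
\end{equation}
where $\phi$ is $\sqrt{2n}$ times the channel part of the eigenvector. The modes with $U=-1$ contribute $O(1/n)$.

Group the modes $\pm\sigma_k$ together, and let $|x|\le 2R$ and $\sigma_k\ge4R$. The diagonal blocks of the $k$th term have coefficients $O(R/\sigma_k^2)$. The off-diagonal blocks have coefficients $O(1/\sigma_k)$. They are centred and uncorrelated for different $k$, because the $v'_k$ have independent uniform phases. By the mean value inequality, the supremum over $|x|\le R$ of the terms with $k>m$ therefore has conditional mean $O(\tau_m+\sqrt{\tau_m})$ once $\tau_m$ is small.

Consequently ${\cal G}_n$ converges in distribution, jointly with the $\sigma_k$, to the series $\cal G$ formed from $f(x)=1/x$, the Bessel process and Gaussian vectors. If $\sigma_{m+1}>R$, the points $x_k$ in the disc $|x|<R$ are the zeros of the holomorphic function
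\[
x^\nu\prod_{k\le m}(x^2+\sigma_k^2)\,\det\big(1-\Gamma{\cal G}_n(x)\big).
\]
Its limit does not vanish for $x<0$, where ${\cal G}+{\cal G}^\dagger\le0$. By Hurwitz's theorem both models converge to the same process $\cal Z$. The same argument shows that the law of $\cal Z$ is continuous in the couplings. Since any convergent sequence of couplings was allowed, we may also use random couplings that converge in probability.

To pass to correlation functions, let $k$ be the number of points with $|x|\le R$. Let $k_0$ be the number of closed modes with $|\sigma|\le2\pi R$. The matrix $(R+2n(\Gamma+iH))^{-1}$ has norm at most $1/R$ and differs from its closed version by rank $M$. So at most $M+k_0$ of its singular values exceed $1/4R$, while $k$ of its eigenvalues have modulus at least $1/2R$. Weyl's product inequality gives
\[
k\le2(M+k_0).
\]
The same argument applies to $(R+n-nA)^{-1}$. The closed levels are determinantal and $\E k_0$ is bounded, so all moments of $k$ are bounded. Hence the correlation measures converge.

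Finally, the law of the spectrum of $QD$ depends only on the spectrum of $D$. A channel in $C_\pm$ contributes the eigenvalue $\pm(1-\gamma_c)/(1+\gamma_c)$, which changes sign under $\gamma_c\to1/\gamma_c$. This proves rule (i). Rule (ii) follows from $(Q,D)\to(-Q,-D)$.

\section{Eigenvalue Statistics of Chiral Subunitary Matrices}

Until section \ref{perfect} we assume that $\nu\ge0$ and that the $\gamma_c<1$ are distinct.

\subsection{A solvable distribution of the couplings}

The matrix $D$ has the eigenvalues $1$ and $-1$ with multiplicities $n_+=n+\nu-M_+$ and $n_-=n-\nu-M_-$. Its other eigenvalues are $d_c\in(0,1)$ for $c\in C_+$ and $d_c\in(-1,0)$ for $c\in C_-$. We make the $d_c$ random, with weight
\begin{equation}\label{law}
\Delta(d)\prod_c|d_c|^{n(g_c-1)-1}(1-d_c)^{n_+}(1+d_c)^{n_-},
\end{equation}
where $\Delta$ is the Vandermonde determinant. Symmetrization within $C_+$ and within $C_-$ produces generalized Vandermonde determinants, and the resulting weight has constant sign. So (\ref{law}) defines a probability distribution for the spectrum of $D$. By Laplace's method it concentrates at
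\[
|d_c|=\sqrt{\frac{g_c-1}{g_c+1}}=\frac{1-\gamma_c}{1+\gamma_c},
\]
where $\Delta(d)\ne0$. By section \ref{soft}, this ensemble also converges to $\cal Z$.

For an $N$-tuple $l$ of distinct non-negative integers, let $s_l(z)=\det[z_i^{l_j}]/\Delta(z)$. These are characters of $GL(N)$, up to sign. Schur's lemma gives
\begin{equation}\label{schur}
\E_Q\,s_l(QD)=\frac{s_l(Q)\,s_l(D)}{s_l(1)} .
\end{equation}
For each integer $j$ put $u_j=j/n-1$, $a_j=a(u_j)$ and $b_j=b(u_j)$. Below, $\propto$ hides factors independent of $l$, and the columns of determinants are labelled by $j\in l$.

We have $s_l(1)\propto\Delta(l)$ and $s_l(Q)\propto\det[u_j^r;\,(-1)^ju_j^r]_{r<n}$. Taking sums and differences of rows shows that $s_l(Q)=0$ unless $l$ consists of a set $J$ of $n$ even numbers and a set $K$ of $n$ odd numbers. In that case
\begin{equation}\label{ratio}
\frac{s_l(Q)}{s_l(1)}\propto\prod_{j\in J,\,k\in K}\frac1{u_j-u_k}.
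\end{equation}

Similarly, $s_l(D)$ is a determinant with rows $u_j^r$ ($r<n_+$), $(-1)^ju_j^r$ ($r<n_-$) and $d_c^j$, divided by a confluent Vandermonde determinant. The weight (\ref{law}) is chosen to cancel this denominator. Integration then replaces the row $d_c^j$ by a multiple of $(\pm1)^j/(g_c+u_j)$, for $c\in C_\pm$. Combining partial fractions, we find
\begin{equation}\label{ED}
\E\,s_l(D)\propto\det\big[a_ju_j^r\ (r<n+\nu);\ (-1)^jb_ju_j^r\ (r<n-\nu)\big].
\end{equation}
By appendix A, the product of (\ref{ratio}) and (\ref{ED}) is a Pfaffian:
\begin{equation}\label{Pf}
\E\,s_l(A)\propto\Pf{\bf B}[l],\qquad
{\bf B}[l]=\begin{pmatrix}B&W&\tilde W\\-W^T&0&0\\-\tilde W^T&0&0\end{pmatrix},
\end{equation}
where, for $j,k\in l$ and $0\le r<\nu$,
\begin{equation}\label{B}
B_{jk}=\big(1-(-1)^{j+k}\big)\frac{a_jb_k+b_ja_k}{u_j-u_k},\qquad W_{jr}=a_ju_j^r,\qquad\tilde W_{jr}=(-1)^jW_{jr},
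\end{equation}
and $B_{jj}=0$.

\subsection{Pfaffian structure at finite $n$}

We now recover the eigenvalue distribution from its moments (\ref{Pf}). Let $\mu_a$ and $\mu_b$ be the images of $e^sw_a(ds)$ and $e^sw_b(ds)$ under $s\mapsto e^{-s/n}$. Their $j$th moments are $a_j$ and $b_j$. Consider the skew form
\begin{equation}\label{form}
{\cal B}(f,h)=n\int\mu_a(dp)\,\mu_b(dq)\int_{-p-q}^{p+q}d\tau\,\frac{f(z_1)h(z_2)-h(z_1)f(z_2)}{z_1-z_2},
\end{equation}
where $z_{1,2}$ are the roots of $z^2-\tau z+pq$. One has
\[
\partial_\tau(z_1^m+z_2^m)=m\,\frac{z_1^m-z_2^m}{z_1-z_2},
\]
and the roots at the endpoints are $\pm(p,q)$. It follows that ${\cal B}(z^j,z^k)=B_{jk}$.

The form is given by a finite complex measure on pairs $(z_1,z_2)$, because $\int d\tau/|z_1-z_2|=\pi+|\ln(p/q)|$. The pairs are both positive, both negative, or conjugate. Parametrize them as $\pm\sqrt{pq}\,e^{\pm\vartheta}$ or $\sqrt{pq}\,e^{\pm i\vartheta}$. Put $F(x)=e^xf(e^{-x/n})$, so that $z^j$ corresponds to $e^{-u_jx}$, and let $\hat F$ correspond to $h$. The positive and the conjugate pairs then contribute
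\begin{multline}\label{xform}
\int_0^\infty\!\!\int_0^\infty\epsilon(x,y)F(x)\hat F(y)\,dx\,dy\\
+\int_{\re x>0,\ 0<\im x<\pi n}2i\,w(2\re x)\big[F(x)\hat F(\bar x)-\hat F(x)F(\bar x)\big]d^2x ,
\end{multline}
with $\epsilon$ exactly as in (\ref{eps}). The borders are the values on $z^j$ of the functionals
\[
W_r(f)=\int F(x)\,w_a^{(r)}(x)\,dx,\qquad \tilde W_r(f)=W_r\big(f(-\,\cdot)\big).
\]
Here $w_a$ is extended by zero and differentiated as a distribution.

For a symmetric function $S$ of $N$ variables, let ${\cal L}(S)$ be the result of applying to $\Delta(z)S(z)$ the tensor product of $n-\nu$ copies of $\cal B$ and the $2\nu$ border functionals. De Bruijn's formula \cite{dB} gives ${\cal L}(s_l)\propto\Pf{\bf B}[l]$.

The functional $\cal L$ is a finite measure. This is clear if $\nu\le M_+$, since the borders are then integrable functions. If $\nu>M_+$, triangular operations replace the borders with $r\ge M_+$ by the derivatives of orders $0,\dots,\nu-M_+-1$ at $z=\pm1$. Their total order equals the order of vanishing of $\Delta$, so they all fall on $\Delta$. Their effect is to fix $\nu-M_+$ eigenvalues at each of the points $\pm1$.

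Both ${\cal L}/{\cal L}(1)$ and the eigenvalue law are carried by the conjugation-invariant configurations in the closed unit disc. On this compact set the $s_l$ are real, separate points and span an algebra. By (\ref{Pf}) and the Stone--Weierstrass theorem the two measures coincide.

Let ${\bf B}={\bf B}[0,\dots,N-1]$. Let $\lambda$ be a bounded test function, compactly supported in the closed upper half of the $x$-plane away from $0$. De Bruijn's formula now gives
\[
\E\prod_k(1+\lambda(x_k))=\frac{\Pf{\bf B}^\lambda}{\Pf{\bf B}},
\]
where ${\bf B}^\lambda$ is computed with $(1+\lambda)z^j$ in place of $z^j$. Write $\Pf{\bf B}$ as the integral of $\exp(\frac12\Xi^T{\bf B}\Xi)$ over Grassmann variables $\Xi=(\chi_j,\beta_r,\tilde\beta_r)$. Denote the normalized average by $\langle\cdot\rangle$, and put
\begin{gather*}
\chi[f]=\sum_jf(u_j)\chi_j,\qquad \beta(x)=\sum_{r<\nu}w_a^{(r)}(x)\beta_r,\\
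\chi(x)=\chi[e_x],\qquad\chi'(x)=\begin{cases}\chi[\psi_x]+\beta(x),&x>0,\\2i\,w(2\re x)\,\chi[e_{\bar x}],&\im x>0.\end{cases}
\end{gather*}
By (\ref{xform}), inserting $\lambda$ adds to the exponent
\[
\int\lambda(x)\chi(x)\chi'(x)+\frac12\iint\lambda(x)\lambda(y)\epsilon(x,y)\chi(x)\chi(y).
\]
The second term is reproduced by adding to $\chi'$ an independent Gaussian Grassmann field with covariance $-\epsilon$. By Wick's theorem the correlation functions are Pfaffians with the kernel
\begin{equation}\label{Kn}
\begin{pmatrix}\langle\chi(x)\chi(y)\rangle&\langle\chi(x)\chi'(y)\rangle\\\langle\chi'(x)\chi(y)\rangle&\langle\chi'(x)\chi'(y)\rangle-\epsilon(x,y)\end{pmatrix}.
\end{equation}

\subsection{The limit $n\to\infty$}\label{limit}

We begin with $\langle\chi_j\chi_k\rangle$. For $j<k$ it equals $(-1)^{j+k+1}/\Pf{\bf B}$ times the Pfaffian with the indices $j,k$ removed. That Pfaffian is a Schur average (\ref{Pf}) for matrices $Q'$, $D'$ of size $N-2$. For these, $n_\pm$ are lowered by one and the exponents of $|d_c|$ in (\ref{law}) are unchanged.

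For a matrix $Y$ of size $N-2$ with $\det(z-Y)=\sum_j y_jz^j$, let
\[
P_{jk}(Y)=y_jy_{k-1}-y_{j-1}y_k .
\]
This is the coefficient of $z^jz'^k$ in $(z'-z)\det(z-Y)\det(z'-Y)$. Expanding a Vandermonde determinant along two rows shows that it is $(-1)^{j+k+1}$ times the Schur function in question. So (\ref{schur}) gives
\begin{equation}\label{C}
\langle\chi_j\chi_k\rangle\propto\frac{P_{jk}(Q')\,\E P_{jk}(D')}{P_{jk}(1)},
\end{equation}
with a factor independent of $j$ and $k$.

This vanishes when $j+k$ is even. Let $j=2i$ and $k=2i'+1$, and put $\rho_i=(-1)^{n-1-i}\binom{n-1}i$. Then
\begin{gather*}
P_{jk}(Q')=\rho_i\rho_{i'},\qquad P_{jk}(1)=\frac{k-j}{N-1}\binom{N-1}j\binom{N-1}k,\\
\frac{\rho_i^2}{\binom{N-2}{2i}}\propto\pi_i:=4^{1-n}\binom{2i}i\binom{2n-2-2i}{n-1-i}.
\end{gather*}
The numbers $\pi_i$ form the discrete arcsine law. In the variable $t=i/n=\cos^2(\theta/2)$ it converges weakly to $d\theta/\pi$ on $(0,\pi)$.

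For $D'$, write $\det(z-D')=(z^2-1)^{n-1}\Upsilon(z)$. With $m=M+\nu$, the function $(z^2-1)^m\Upsilon(z)$ is a polynomial of degree $2m$. For $0\le r\le m$, the coefficient of $z^{2i}$ in $z^{2r}(z^2-1)^{n-1-m}$, divided by $\rho_i$, is
\[
(-1)^{m-r}\binom{n-1-m}{i-r}\Big/\binom{n-1}{i}=t^r(t-1)^{m-r}+O(1/n),
\]
uniformly in $i$. The leading term is the value of $z^{2r}/(z^2-1)^m$ at
\[
z=i\cot\frac\theta2=\frac{1+\zeta}{1-\zeta}.
\]
At this point, and for the limiting values of the $d_c$, substitution gives $\Upsilon(z)={\rm const}\cdot\omega(1/\zeta)$. Hence the coefficients $y_{2i}$, $y_{2i-1}$ and $y_{2i+1}$ of $\det(z-D')$, divided by $\rho_i$, tend uniformly to a common multiple of
\[
\omega_R,\qquad\omega_I\cot\frac\theta2,\qquad-\omega_I\tan\frac\theta2 .
\]
All three are polynomials in $t$. As the $d_c$ are bounded and concentrate, (\ref{C}) becomes
\begin{equation}\label{C2}
\langle\chi_j\chi_k\rangle=\kappa_n\frac{\pi_i\pi_{i'}}{u_j-u_k}\left\{(1-t)t'\Big[\omega_R\omega_R'+\omega_I\omega_I'\cot\frac\theta2\tan\frac{\theta'}2\Big]+o(1)\right\},
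\end{equation}
uniformly in $i,i'$, with some scalar $\kappa_n$.

In $\langle\chi[f]\chi[h]\rangle$ the expression (\ref{C2}) is multiplied by $f(u_j)h(u_k)-f(u_k)h(u_j)$, which cancels the pole. Summing and symmetrizing in $\theta,\theta'$, we obtain (\ref{Omega}):
\begin{equation}\label{conv}
\langle\chi[f]\chi[h]\rangle=\kappa_n\big(\Omega(f,h)+o(1)\big).
\end{equation}
The convergence is uniform on compact subsets of $C^1[-1,1]$, and the left side is $O(|\kappa_n|\,\|f\|_{C^1}\|h\|_{C^1})$.

It remains to find $\kappa_n$ and the averages containing $\beta$. Both follow from the identity $\langle\Xi_i({\bf B}\Xi)_j\rangle=\delta_{ij}$. Take $\varphi\in C_c^\infty(-1,1)$ and let $p_j=\varphi(u_j)/n$. By Poisson summation, up to errors $O(n^{-\infty})$,
\[
\sum_jp_jW_{jr}=\varphi_r:=\int\varphi(s)a(s)s^r\,ds,\qquad\sum_jp_j\tilde W_{jr}=0 .
\]
We make these equalities exact by changing $p$ by $O(n^{-\infty})$, using $2\nu$ fixed smooth and alternating profiles. The change is negligible below, since $\langle\chi_j\chi_k\rangle=O(n\kappa_n)$.

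The sum $\sum_jp_jB_{jk}$ is, up to that error, the value at $v=u_k$ of a Riemann sum over the symmetric points $s=v\pm1/n,\,v\pm3/n,\dots$. As a function of $v$, this Riemann sum converges in $C^1[-1,1]$ to
\begin{equation}\label{Bphi}
(B\varphi)(v)={\rm p.v.}\!\int\varphi(s)G_s(v)\,ds,\qquad G_s(v)=\frac{a(s)b(v)+b(s)a(v)}{s-v}.
\end{equation}
We thus have
\begin{equation}\label{SD}
\sum_{r<\nu}\varphi_r\beta_r=\sum_jp_j({\bf B}\Xi)_j-\chi[B\varphi+o(1)].
\end{equation}
Let $r_\varphi$ be defined as $r_x$ in (\ref{funct}), with $\int\varphi(s)a(s)\,ds/(u-s)$ in place of $\alpha_x(u)$. Since $\omega b=O(\zeta^{-\nu})$ at the origin, it depends only on $\varphi_0,\dots,\varphi_{\nu-1}$. Appendix B shows that
\begin{equation}\label{res}
\int\varphi f\,du-\Omega(f,B\varphi)=([f],r_\varphi),\qquad([B\varphi],r_{\varphi'})=-(r_\varphi,r_{\varphi'}).
\end{equation}

First choose $\varphi$ with all $\varphi_r=0$, and $f$ with $\int\varphi f\ne0$. Average (\ref{SD}) against $\chi[f]$. By (\ref{conv}) and (\ref{res}) we get $\kappa_n\to1$.

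Next choose $\varphi$ with $\varphi_r=w_a^{(r)}(x)$ for $r<\nu$. The left side of (\ref{SD}) is then $\beta(x)$. Moreover $r_\varphi=r_x$, because $\alpha_x(u)=\sum_rw_a^{(r)}(x)u^{-r-1}$ at infinity. Averaging (\ref{SD}) first against $\chi[f]$ and then against $\beta(y)$ gives
\[
\langle\chi[f]\beta(x)\rangle\to([f],r_x),\qquad\langle\beta(x)\beta(y)\rangle\to(r_x,r_y).
\]

So (\ref{Kn}) converges to the kernel in (\ref{main}). The convergence is uniform for bounded $x,y$, including near the axes and the origin. Indeed $|\epsilon(x,y)|\le w(x+y)$ and all $g_c>1$, so the functions $\psi_x$ are bounded in $C^2[-1,1]$. By Hadamard's inequality the $k$-point functions are bounded by $C^kk^{k/2}$ on bounded sets. The series for the generating functionals therefore converge term by term and determine the limiting law. By section \ref{soft} that law is $\cal Z$.

\subsection{Coinciding and perfect couplings}\label{perfect}

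Both the law of $\cal Z$ and the kernel are continuous for $\gamma\in(0,1)^M$. This removes the assumption that the couplings are distinct. To include $\gamma_c=1$ it suffices to show that the kernel has a locally uniform limit.

Split the integral defining $\psi_x$ at $y=x$. By (\ref{eps}) this gives $\psi_x=f_0+af_1+bf_2$, where the $f_i$ are entire in $u$ and continuous in the couplings up to $\gamma_c=1$. The pole of $\Theta$ at $\zeta\eta=1$ does not contribute to any pairing of such terms. Its residue is $\zeta-1/\zeta$ times a function of $u$, and so integrates to zero. We may thus replace the principal value by a small displacement of one contour in either direction.

Now $\omega a$ is analytic for $|\zeta|\ge1$, and $\omega b$ is analytic for $0<|\zeta|\le1$. Move the contours of the terms $f_0$, $af_1$ and $e_x$ to $|\zeta|=3$, and those of the terms $bf_2$ to $|\zeta|=1/2$. On these contours everything is continuous up to $\gamma_c=1$, and so is $r_x$. This completes the proof of the main result.

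\section{Crossover to Determinantal Statistics and Pinned Resonances}

For non-real points, (\ref{main}) takes the simple form
\begin{equation}\label{nonreal}
R_k(x_1,\dots,x_k)=\prod_{j=1}^k2i\,w(2\re x_j)\ \Pf\big[\Omega(e_y,e_{y'})\big],
\end{equation}
where $y$ and $y'$ run over $x_1,\bar x_1,\dots,x_k,\bar x_k$.

Shift all the $x_j$ by $iL$ and let $L\to\infty$. The entries $\Omega(e_{x+iL},e_{y+iL})$ and their conjugates tend to zero by the Riemann--Lebesgue lemma. In $\Omega(e_{x+iL},e_{\bar y-iL})$ the only surviving term contains the factor $-2i\sin(L(u-u'))/(u-u')$. The rest of the integrand, integrated at fixed $u-u'$, is H\"older continuous at $u-u'=0$, so Dirichlet's theorem applies. On the diagonal the weight in (\ref{Omega}), taken with respect to $du\,du'$, equals $|\omega|^2/4\pi^2$. Hence
\begin{equation}
\Omega(e_{x+iL},e_{\bar y-iL})\to\frac1{2\pi i}\int_{-1}^1du\,e^{-u(x+\bar y)}\prod_c(g_c+u),
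\end{equation}
and (\ref{nonreal}) tends to $\det[K_0(x_i,x_j)]$. The kernel (\ref{K0}) of \cite{FK,FS} is thus the large-energy limit of (\ref{main}). It retains only $|\omega|^2$, whereas the statistics near zero energy depend on $\omega$ itself.

The phase of $\omega$ has a topological consequence. Suppose that no $\gamma_c$ equals one, and let
\begin{equation}
\nu_*=\nu-\#\{c\in C_+:\gamma_c>1\}+\#\{c\in C_-:\gamma_c>1\}.
\end{equation}
This is minus the winding number of (\ref{omega}). Almost surely, the number of real points of $\cal Z$, counting those at the origin, is $|\nu_*|$ plus a finite non-negative even integer.

To see this, use rules (i) and (ii) to reduce to $\nu=\nu_*\ge0$ and $\gamma_c<1$. In the measure $\cal L$, the borders $W_r$ supply $\nu$ positive eigenvalues and all other positive eigenvalues come in pairs. Take $1<g'<\min_c g_c$. The estimates of section \ref{limit} bound the density of real points by $C(1+x)e^{-(g'-1)x}$, uniformly in $n$ and locally uniformly in the couplings. So no real point escapes to infinity, and the count keeps its form in the limit.

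As an example, take one channel, on the first sublattice, with $\gamma<1$. Then
\[
\epsilon(x,y)=\sgn(y-x)\,e^{-g(x+y)},\qquad\psi_x(u)=e^{-gx}\,\frac{2e^{-(g+u)x}-1}{g+u}.
\]
The density of pinned resonances is $\Omega(e_x,\psi_x)+([e_x],r_x)$. As $x\downarrow0$ it tends to $\gamma/2$ for $\nu=0$. For $\nu=1$ it tends to $1/(2\gamma)$, and this value comes entirely from the residue term. By rules (i) and (ii), the second case is also the system with $\nu=0$ and coupling $1/\gamma$. So for $\nu=0$ the density at zero width is half the coupling on both sides of perfect coupling, although the parity of the number of pinned resonances changes there.

\section{Conclusions and perspectives}

We have extended the correlation functions of finite-rank deviations from Hermiticity and unitarity to the chiral unitary class. The result (\ref{main}) holds for every index and for arbitrary couplings on both sublattices. It covers complex and pinned resonances together, and it contains the known determinantal kernel as a limit.

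The Gaussian distribution of $X$ entered only through unitary invariance and the properties of the closed levels used in section \ref{soft}. Convergence in distribution to $\cal Z$ therefore holds for any bi-unitarily invariant $X$ whose scaled singular values have the Bessel limit and satisfy the tail condition on $\tau_m$.

Some questions remain. We have not treated the chiral orthogonal and symplectic classes, for which (\ref{schur}) does not apply. We have assumed $\Gamma\ge0$, so a common treatment with the Wilson Dirac operator would need couplings of both signs and growing rank. The Dirac operator with chemical potential discussed in \cite{FS} is a different deformation, which our result does not cover. Finally, Gaussian and circular models could be compared in the same way for the eigenvector overlaps of pinned resonances.

\appendix

\section{Derivation of Eq.~(\ref{Pf})}

Order $l$ as $(J,K)$, and let ${\cal V}$ be the determinant in (\ref{ED}). We need the following bordered form of L\"owner's determinant identity \cite{Low} (see also \cite{Oka}):
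\begin{equation}\label{low}
{\cal V}=\pm\prod_{j\in J,\,k\in K}(u_j-u_k)\ \det\begin{pmatrix}\dfrac{a_jb_k+b_ja_k}{u_j-u_k}&a_ju_j^r\\[8pt]a_ku_k^r&0\end{pmatrix}.
\end{equation}
Here $0\le r<\nu$, and the sign is independent of $l$.

The number $\cal V$ is the determinant of the map
\[
(P,\tilde P)\mapsto\big(a_jP(u_j)+(-1)^jb_j\tilde P(u_j)\big)_{j\in l}
\]
on polynomials with $\deg P<n+\nu$ and $\deg\tilde P<n-\nu$. Put $\Phi(u)=\prod_{k\in K}(u-u_k)$. Allow $\deg\tilde P<n$, and append as outputs the coefficients of $u^{-1},\dots,u^{-\nu}$ in the expansion of $\tilde P/\Phi$ at infinity. These are unitriangular in the top $\nu$ coefficients of $\tilde P$, so the determinant changes at most by a sign. Use the coordinates
\[
\frac P\Phi=\sum_{k\in K}\frac{x_k}{u-u_k}+\sum_{r<\nu}c_ru^r,\qquad\frac{\tilde P}\Phi=\sum_{k\in K}\frac{y_k}{u-u_k}.
\]
Each of the two changes of basis has determinant $\pm\Delta(u_K)$. The outputs become
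\[
\Phi'(u_k)(a_kx_k-b_ky_k),\qquad\Phi(u_j)\Big[\sum_k\frac{a_jx_k+b_jy_k}{u_j-u_k}+a_j\sum_rc_ru_j^r\Big],\qquad\sum_ky_ku_k^r .
\]
The product $\prod_k\Phi'(u_k)=\pm\Delta(u_K)^2$ cancels the two changes of basis. The substitution $x_k=b_kt_k+s_k/a_k$, $y_k=a_kt_k$ has unit Jacobian and reduces the first group of outputs to the variables $s_k$. Eliminating them leaves (\ref{low}).

Now replace the borders of ${\bf B}[l]$ by $(W\pm\tilde W)/2$, which are supported on even and on odd indices. The matrix becomes block off-diagonal, with blocks of sizes $|J|+\nu$ and $|K|+\nu$. Its Pfaffian vanishes if $|J|\ne|K|$. Otherwise it is a constant multiple of the determinant in (\ref{low}). Together with (\ref{schur})--(\ref{ED}) this proves (\ref{Pf}).

\section{Derivation of Eq.~(\ref{res})}

Take $s$ near $(-1,1)$ but not on it, and write $s=(\xi+\xi^{-1})/2$ with $|\xi|<1$. For $u=(\eta+\eta^{-1})/2$ we have
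\[
\frac1{s-u}=\frac{-2\eta}{(\eta-\xi)(\eta-1/\xi)} .
\]
Since $g_c+u=(1+\gamma_c\eta)(1+\gamma_c/\eta)/2\gamma_c$, the function $\omega b$ is analytic in the unit disc apart from a pole of order $\nu$ at zero. The function $\omega a$ is analytic outside the disc and is $O(\eta^{-\nu})$ at infinity.

Let $F$ be a polynomial of degree at most $\nu$. In $[G_s](F)$, close the contour inwards for the term with $b(u)$ and outwards for the term with $a(u)$. This gives
\begin{equation}\label{Gs}
[G_s](F)=-2a(s)b(s)\,\frac{\omega(\xi)F(\xi)+\omega(1/\xi)F(1/\xi)}{\xi-1/\xi}-a(s)\Res_{\eta=0}\frac{\omega\,b\,F}{\eta\,(u-s)} .
\end{equation}
The function $B\varphi$ is the limit in $C^1[-1,1]$ of $\frac12\int\varphi(s)(G_{s+i\delta}+G_{s-i\delta})\,ds$ as $\delta\downarrow0$. The two boundary values correspond to $\xi=\xi_0$ and $\xi=1/\xi_0$, with $|\xi_0|=1$. The first term of (\ref{Gs}) is odd under this exchange and cancels. Hence $[B\varphi](F)=-r_\varphi(F)$. The function $F(\zeta)=\frac12r_{\varphi'}(\Theta(\zeta,\cdot))$ is a polynomial of degree at most $\nu$, and this choice proves the second identity in (\ref{res}).

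For the first identity we may assume, by continuity in $C^1$, that $f$ is a polynomial. Repeat the calculation with $F=\Theta(\zeta,\cdot)$, and apply $\frac12[f]$ in the variable $\zeta$. There are now additional half-residues at $\eta=1/\zeta$. They equal $(\zeta-1/\zeta)\,\omega(1/\zeta)$ times a function symmetric under $\zeta\to1/\zeta$, so $[f]$ annihilates them. The last term of (\ref{Gs}) yields $-([f],r_\varphi)$.

In the first term of (\ref{Gs}) the two boundary values again cancel, except that the poles at $\zeta=\xi_0^{\pm1}$ approach the unit circle from opposite sides. Using
\[
\Res_{\zeta=1/\xi}\frac{\Theta(\zeta,\xi)}{\zeta}=\xi-\frac1\xi,
\]
we find that their average is
\[
-\frac{a(s)b(s)}{2(\xi_0-1/\xi_0)}\Big[-2\Big(\xi_0-\frac1{\xi_0}\Big)\omega(\xi_0)\,\omega(1/\xi_0)\,f(s)\Big]=f(s),
\]
by (\ref{omega}). Integration against $\varphi$ gives $\Omega(f,B\varphi)=\int\varphi f\,du-([f],r_\varphi)$, as required.

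\end{document}
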